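# A short proof of positivity preservation for convex splitting schemes for the Cahn–Hilliard equation with logarithmic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang, Wang and Wise proved that their finite difference schemes for the Allen–Cahn and Cahn–Hilliard equations with Flory–Huggins potential are uniquely solvable for every time step, with values strictly between $-1$ and $1$. We give a short proof of this result. In the variable $u=\ln\frac{1+\phi}{1-\phi}$, one step of the scheme is the critical point equation of a smooth, strictly convex, coercive function on the whole space of grid functions. Existence and uniqueness follow at once, and the bound holds because $\phi=\tanh(u/2)$. There is no constraint to impose and no boundary to exclude. One lemma covers both equations, constant and non-constant mobility, and the first and second order schemes.

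## 1. Introduction

Let $\Omega=(0,\ell)^d$, with $d=2$ or $3$ and periodic boundary conditions. For $\varepsilon,\theta_0>0$, the Flory–Huggins free energy is

$$
E(\phi)=\int_\Omega\Big((1+\phi)\ln(1+\phi)+(1-\phi)\ln(1-\phi)-\frac{\theta_0}{2}\phi^2+\frac{\varepsilon^2}{2}|\nabla\phi|^2\Big)\,d\mathbf x .
$$

Its variational derivative is the chemical potential

$$
\mu=g(\phi)-\theta_0\phi-\varepsilon^2\Delta\phi,\qquad g(s):=\ln(1+s)-\ln(1-s).
$$

Given a mobility $\mathcal M$, the Allen–Cahn equation is $\partial_t\phi=-\mathcal M(\phi)\mu$, and the Cahn–Hilliard equation is $\partial_t\phi=\nabla\cdot(\mathcal M(\phi)\nabla\mu)$. A scheme that treats $g$ implicitly makes sense only if it has a solution with $1+\phi>0$ and $1-\phi>0$ at every grid point. This is called the positivity-preserving property.

Copetti and Elliott [3] established the property for the backward Euler finite element scheme, under a time step restriction. Chen, Wang, Wang and Wise [2] proved it without such a restriction for schemes based on convex splitting [4]. They minimize a convex functional over the grid functions of prescribed mass with $\|\phi\|_\infty\le1-\delta$, and show that the minimizer avoids the boundary when $\delta$ is small. This step moves mass between the extremal points of the minimizer. It uses the sign of the discrete Laplacian at those points, and an $\ell^\infty$ estimate for its inverse obtained from Fourier interpolation, elliptic regularity and Sobolev embedding. The method has since been adapted to many other models; see, for example, [1, 7, 13].

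Shorter versions of the variational argument are known. Shen and Xu [12], for the Poisson–Nernst–Planck system, work on the closed admissible set and rule out a boundary minimizer by a mass transfer, using the infinite slope of $x\ln x$ at $0$. The briefest treatment we know for Cahn–Hilliard schemes is that of Li, Liang, Liu and Qiao [10, Proposition 2.3], which appeals to the same infinite slope. In all these arguments the problem is constrained and the entropy is finite on the boundary. One must therefore show that the minimizer is interior before returning from the constrained optimality condition to the scheme.

In this article we remove that step by taking $u=g(\phi)$ as the unknown. After one linear operator is inverted, the Cahn–Hilliard scheme reads

$$
\tanh(u/2)-m+B(u-w)=0 ,
$$

where $m$ is the mean of the previous solution, $w$ is known, and $B$ is symmetric positive semidefinite. The left side is the gradient of the sum of a nonnegative quadratic and the local terms $2\ln\cosh(u/2)-mu$. These terms are strictly convex, and they tend to $+\infty$ as $|u|\to\infty$ precisely when $|m|<1$. Hence there is exactly one solution.

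The ingredients have a history. The function we minimize is a Fenchel dual [11, §§26, 31] of the functional in [2], although no duality theorem is used below. Obtaining bounds from the range of an inverse entropy variable is the principle of Jüngel's boundedness-by-entropy method [9], and a $\tanh$ substitution is used to design bound-preserving schemes in [8]. Unconstrained dual problems underlie the Schur–Newton solvers of Gräser, Kornhuber and Sack [5, 6].

The closest work is that of Zhu, Wu and Chen [14]. They use the conjugate $2\ln\cosh(u/2)$ of the entropy to build a primal-dual solver for these same schemes. They keep the mass-constrained primal variable, and they quote the solvability of the fully discrete problem from [2]. Our contribution is the observation that eliminating the primal variable gives a function whose coercivity is evident, and so proves the solvability theorem itself.

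Section 2 states the first order scheme and the main results, and Section 3 proves them. Section 4 treats the second order scheme. Section 5 contains concluding remarks.

## 2. The first order scheme

### 2.1. Spatial discretization

Let $h=\ell/N$. We write $\mathcal C_{\rm per}$ for the space of real periodic cell-centered grid functions $\nu=(\nu_\alpha)$, $\alpha\in(\mathbb Z/N\mathbb Z)^d$, and set

$$
\langle\nu,\xi\rangle=h^d\sum_\alpha\nu_\alpha\xi_\alpha,\qquad
\overline\nu=\frac{\langle\nu,1\rangle}{|\Omega|},\qquad
\|\nu\|_1=\langle|\nu|,1\rangle,\qquad
\|\nu\|_\infty=\max_\alpha|\nu_\alpha| .
$$

Scalar functions and products act pointwise. The subspace of functions with mean zero is $\mathring{\mathcal C}_{\rm per}$.

Let $e_1,\dots,e_d$ be the coordinate vectors. For a periodic function $\mathcal D$ on the cell faces $\alpha+e_j/2$, define

$$
\nabla_h\cdot(\mathcal D\nabla_h\nu)_\alpha=\frac1{h^2}\sum_{j=1}^d\sum_{\pm}\mathcal D_{\alpha\pm e_j/2}\,(\nu_{\alpha\pm e_j}-\nu_\alpha).
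$$

The case $\mathcal D\equiv1$ is the discrete Laplacian $\Delta_h$. Summation by parts gives

$$
\langle-\nabla_h\cdot(\mathcal D\nabla_h\nu),\xi\rangle
=h^{d-2}\sum_{\alpha,j}\mathcal D_{\alpha+e_j/2}\,(\nu_{\alpha+e_j}-\nu_\alpha)(\xi_{\alpha+e_j}-\xi_\alpha). \tag{2.1}
$$

Thus, for $\mathcal D\ge0$, the operator $-\nabla_h\cdot(\mathcal D\nabla_h\,\cdot\,)$ is symmetric positive semidefinite, with range contained in $\mathring{\mathcal C}_{\rm per}$. For $\mathcal D>0$ its kernel consists of the constants, so by symmetry its range is all of $\mathring{\mathcal C}_{\rm per}$.

### 2.2. The scheme and the main results

Let $\Delta t>0$ and $\phi^n\in\mathcal C_{\rm per}$ be given. The first order schemes of [2] are

$$
\frac{\phi^{n+1}-\phi^n}{\Delta t}=-\mathcal M(\phi^n)\,\mu^{n+1}\qquad\text{(Allen–Cahn)}, \tag{2.2}
$$

$$
\frac{\phi^{n+1}-\phi^n}{\Delta t}=\nabla_h\cdot(\check{\mathcal M}^n\nabla_h\mu^{n+1})\qquad\text{(Cahn–Hilliard)}, \tag{2.3}
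$$

where

$$
\mu^{n+1}=g(\phi^{n+1})-\theta_0\phi^n-\varepsilon^2\Delta_h\phi^{n+1},\qquad
\check{\mathcal M}^n_{\alpha+e_j/2}=\mathcal M\Big(\frac{\phi^n_\alpha+\phi^n_{\alpha+e_j}}2\Big).
$$

The following are the main theorems of [2]. The hypothesis $\|\phi^n\|_\infty\le M$ made there holds for every grid function with some $M$, so we omit it.

**Theorem 2.1.** *Let $\mathcal M\equiv1$. For every $\phi^n\in\mathcal C_{\rm per}$, the scheme (2.2) has exactly one solution with $\|\phi^{n+1}\|_\infty<1$. If $\|\phi^0\|_\infty\le1-\delta_0$ with $\delta_0>0$, then for all $n$,*

$$
\|\phi^n\|_\infty\le1-\delta^\star,\qquad \delta^\star:=\min\Big\{\delta_0,\frac2{1+e^{\theta_0}}\Big\}\in(0,1).
$$

**Theorem 2.2.** *Let $\mathcal M\equiv1$. For every $\phi^n\in\mathcal C_{\rm per}$ with $|\overline{\phi^n}|<1$, the scheme (2.3) has exactly one solution with $\|\phi^{n+1}\|_\infty<1$. This solution satisfies $\overline{\phi^{n+1}}=\overline{\phi^n}$.*

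## 3. Proof of the positivity-preserving properties

### 3.1. A solvability lemma

Every scheme in this article has the form

$$
\phi+L\big(g(\phi)+K\phi-f\big)=b, \tag{3.1}
$$

where $f,b\in\mathcal C_{\rm per}$ are known and $L,K$ are linear operators on $\mathcal C_{\rm per}$.

**Lemma 3.1.** *Let $L$ and $K$ be symmetric positive semidefinite. Suppose that $b=a+Lr$ for some $a,r\in\mathcal C_{\rm per}$ with $\|a\|_\infty<1$. Then (3.1) has exactly one solution with $\|\phi\|_\infty<1$.*

*Proof.* Put $S=L^{1/2}$ and $B=S(I+SKS)^{-1}S$. Then $B$ is symmetric positive semidefinite. Since $(I+LK)S=S(I+SKS)$, we have $(I+LK)B=L$. It follows that $(I+LK)(I-BK)=I$, so $I+LK$ is invertible and $B=(I+LK)^{-1}L$.

With $w=f+r-Ka$, equation (3.1) reads

$$
(I+LK)(\phi-a)+L\big(g(\phi)-w\big)=0 .
$$

The map $\phi\mapsto u=g(\phi)$ is a bijection from $\{\|\phi\|_\infty<1\}$ onto $\mathcal C_{\rm per}$, with inverse $\phi=\tanh(u/2)$. Applying $(I+LK)^{-1}$, we see that (3.1) is equivalent to

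$$
\tanh(u/2)-a+B(u-w)=0,\qquad u\in\mathcal C_{\rm per}. \tag{3.2}
$$

The left side of (3.2) is the gradient of the smooth function

$$
\mathcal G(u)=\big\langle 2\ln\cosh(u/2)-au,\,1\big\rangle+\tfrac12\big\langle B(u-w),\,u-w\big\rangle .
$$

This function is strictly convex, because $\tanh$ is strictly increasing and $B\ge0$. Since $2\ln\cosh(s/2)\ge|s|-2\ln2$, it also satisfies

$$
\mathcal G(u)\ge(1-\|a\|_\infty)\,\|u\|_1-2|\Omega|\ln2 .
$$

Hence $\mathcal G$ attains its minimum on the finite-dimensional space $\mathcal C_{\rm per}$, and the minimizer is its only critical point. ∎

**Remark 3.1.** The hypothesis on $b$ is also necessary: a solution $\phi$ of (3.1) supplies $a=\phi$ and $r=g(\phi)+K\phi-f$.

### 3.2. Proof of Theorem 2.1

*Proof.* The scheme (2.2) is (3.1) with $L=\Delta t\,I$, $K=-\varepsilon^2\Delta_h$, $f=\theta_0\phi^n$ and $b=\phi^n$. Lemma 3.1 applies with $a=0$ and $r=\phi^n/\Delta t$.

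The uniform bound follows from the discrete maximum principle, as in [2]. Let $\rho=1-\delta^\star$. Then $\|\phi^0\|_\infty\le\rho$, and $g(\rho)\ge\theta_0$ because $\rho\ge\tanh(\theta_0/2)$. Suppose that $\|\phi^n\|_\infty\le\rho$ and that $\phi^{n+1}$ attains a maximum larger than $\rho$ at $\alpha$. Then $\Delta_h\phi^{n+1}_\alpha\le0$, and so

$$
0<\frac{\phi^{n+1}_\alpha-\phi^n_\alpha}{\Delta t}=-\mu^{n+1}_\alpha\le\theta_0\rho-g(\rho)<0,
$$

a contradiction. The scheme is invariant under a change of sign of $\phi^n$ and $\phi^{n+1}$, so also $\phi^{n+1}\ge-\rho$. Induction on $n$ completes the proof. ∎

### 3.3. Proof of Theorem 2.2

*Proof.* The scheme (2.3) is (3.1) with $L=-\Delta t\,\Delta_h$, $K=-\varepsilon^2\Delta_h$, $f=\theta_0\phi^n$ and $b=\phi^n$. Let $a$ be the constant $\overline{\phi^n}$. Then $\|a\|_\infty<1$, and $b-a$ lies in $\mathring{\mathcal C}_{\rm per}$, which is the range of $L$. Lemma 3.1 gives the unique solution. Mass is conserved because $\phi^{n+1}-\phi^n=-L\mu^{n+1}$ has mean zero. ∎

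**Remark 3.2.** In this case the linear algebra in Lemma 3.1 is immediate. The operator $B=(I+\varepsilon^2\Delta t\,\Delta_h^2)^{-1}(-\Delta t\,\Delta_h)$ is a nonnegative function of $-\Delta_h$.

**Remark 3.3.** The proof in [2] also yields a distance from $\pm1$ that is independent of $h$, although Theorem 2.2 does not assert one. Once the solution is known to exist, that bound can be recovered by applying the extremal point argument of [2] to the solution itself.

Let $\|\phi^n\|_\infty\le M$. The nonzero eigenvalues of $-\Delta_h$ are at least $16|k|^2/\ell^2$, where $k\in\mathbb Z^d\cap(-N/2,N/2]^d$ is the wave vector. Since $\sum_{k\in\mathbb Z^d\setminus\{0\}}|k|^{-4}<\infty$ for $d\le3$, the Cauchy–Schwarz inequality and Parseval's identity give

$$
\|\mu^{n+1}-\overline{\mu^{n+1}}\|_\infty\le c_\Omega\|\Delta_h\mu^{n+1}\|_\infty\le c_\Omega(M+1)/\Delta t,
$$

with $c_\Omega$ depending only on $\Omega$. Evaluating $\mu^{n+1}$ at a maximum point and at a minimum point of $\phi^{n+1}$, we obtain

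$$
g(\max\phi^{n+1})-g(\min\phi^{n+1})\le R:=2\theta_0M+2c_\Omega(M+1)/\Delta t .
$$

The mean $\overline{\phi^n}$ lies between the two extrema, so $\|g(\phi^{n+1})\|_\infty\le|g(\overline{\phi^n})|+R$.

### 3.4. Non-constant mobility

Lemma 3.1 does not require $L$ and $K$ to commute, so a non-constant mobility needs no further estimate.

**Theorem 3.2.** *Let $\phi^n\in\mathcal C_{\rm per}$, and assume one of the following:*

1. *$\check{\mathcal M}^n>0$ on every face, and $|\overline{\phi^n}|<1$;*
2. *$\check{\mathcal M}^n\ge0$ on every face, and $\|\phi^n\|_\infty<1$.*

*Then (2.3) has exactly one solution with $\|\phi^{n+1}\|_\infty<1$, and $\overline{\phi^{n+1}}=\overline{\phi^n}$.*

*Proof.* Take $L=-\Delta t\,\nabla_h\cdot(\check{\mathcal M}^n\nabla_h\,\cdot\,)$, and $K,f,b$ as in Section 3.3. In case 1 the range of $L$ is $\mathring{\mathcal C}_{\rm per}$, and Lemma 3.1 applies with $a=\overline{\phi^n}$. In case 2 it applies with $a=\phi^n$ and $r=0$. In both cases $L\mu^{n+1}$ has mean zero. ∎

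**Remark 3.4.** Case 1 is the non-constant mobility theorem of [2]. That theorem assumes $\mathcal M\ge\mathcal M_0>0$ on $[-1,1]$, and its proof uses this bound for the face values. If the arguments of $\mathcal M$ leave $[-1,1]$, positivity has to be assumed at those arguments, as we do here. Case 2 allows the mobility to vanish on any set of faces.

## 4. The second order scheme

Let $A\ge0$ and $\check\phi^{n+1}=2\phi^n-\phi^{n-1}$. Define the face values $\widehat{\mathcal M}^{n+1}$ in the same way as $\check{\mathcal M}^n$, with $\check\phi^{n+1}$ in place of $\phi^n$. The stabilized BDF2 scheme of [2] is

$$
\begin{aligned}
\frac{3\phi^{n+1}-4\phi^n+\phi^{n-1}}{2\Delta t}&=\nabla_h\cdot(\widehat{\mathcal M}^{n+1}\nabla_h\mu^{n+1}),\\
\mu^{n+1}&=g(\phi^{n+1})-\theta_0\check\phi^{n+1}-A\Delta t\,\Delta_h(\phi^{n+1}-\phi^n)-\varepsilon^2\Delta_h\phi^{n+1}.
\end{aligned} \tag{4.1}
$$

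**Theorem 4.1.** *Let $\phi^n,\phi^{n-1}\in\mathcal C_{\rm per}$ have the same mean $m$, with $|m|<1$. Suppose that $\widehat{\mathcal M}^{n+1}>0$ on every face, as is the case when $\mathcal M\equiv1$. Then (4.1) has exactly one solution with $\|\phi^{n+1}\|_\infty<1$, and $\overline{\phi^{n+1}}=m$.*

*Proof.* The scheme is (3.1) with

$$
L=-\tfrac23\Delta t\,\nabla_h\cdot(\widehat{\mathcal M}^{n+1}\nabla_h\,\cdot\,),\qquad K=-(\varepsilon^2+A\Delta t)\Delta_h,
$$

$$
f=\theta_0\check\phi^{n+1}-A\Delta t\,\Delta_h\phi^n,\qquad b=\tfrac13(4\phi^n-\phi^{n-1}).
$$

The range of $L$ is $\mathring{\mathcal C}_{\rm per}$ and $\overline b=m$. Hence Lemma 3.1 applies with $a=m$, and $\overline{\phi^{n+1}}=\overline b=m$. ∎

**Remark 4.1.** In [2] the hypothesis is printed as equality of the absolute values of the two means. Equality of the means themselves is needed for the mass conservation asserted there, since (4.1) gives $3\overline{\phi^{n+1}}=4\overline{\phi^n}-\overline{\phi^{n-1}}$.

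## 5. Concluding remarks

All the unique solvability and positivity theorems of [2] follow from Lemma 3.1, together with the maximum principle for the uniform Allen–Cahn bound. The lemma uses elementary linear algebra and the fact that a smooth, strictly convex, coercive function has exactly one critical point. It uses no property of the grid, so it applies equally to other finite-dimensional discretizations of the form (3.1) with $L$ and $K$ symmetric positive semidefinite. The energy stability and convergence analyses of [2] start from the solution whose existence is proved here, and we have not revisited them.
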